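\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
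\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{Automorphism groups of topological rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphism group of an infinite $\omega$-categorical
structure has a dense free subgroup of rank two whenever it has no nontrivial
compact quotient. This answers a question of Kaplan and Simon, with the optimal
number of generators. The same holds for every nontrivial Roelcke precompact
Polish group without compact quotients. In general, the topological rank of a
Roelcke precompact Polish group exceeds that of its maximal compact quotient by
at most one. These results come from a theorem on Lascar strong types which
holds in every countable theory.
\end{abstract}

\subjclass[2020]{20B27, 03C15, 22F50, 03C66.}
\maketitle

\section{Introduction}

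The \emph{topological rank} $\rk(G)$ of a topological group $G$ is the least
$n\geq1$ such that some $n$ elements generate a dense subgroup, and is $\infty$
if there is no such $n$. The automorphism groups of the most familiar
$\omega$-categorical structures have rank two. On the other hand, rank cannot
increase when passing to a quotient, and by an example of Cherlin and Hrushovski
such a group may map onto $(\Zz/2\Zz)^{\omega}$. Kaplan and Simon \cite{KS} asked
whether the automorphism group of an $\omega$-categorical structure must have
finite rank when it has no compact quotients. Their results give rank at most
four provided that the structure has an $\omega$-categorical expansion with a
canonical independence relation (CIR), and they conjectured that such an
expansion always exists. They also recorded a question of Pillay: can the Lascar
group be an obstruction to finite rank? In this paper we settle both questions,
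without using expansions.

Our main result is that if the automorphism group of an infinite
$\omega$-categorical structure has no compact quotients, then it contains a dense
free subgroup of rank two (Corollary \ref{cor:two}). One generator never
suffices. The proof works equally well for metric structures, so it covers all
Roelcke precompact Polish groups. It also allows compact quotients: if $G/G^{0}$
is the maximal compact quotient of such a group $G$, then
\[
\rk(G/G^{0})\leq\rk(G)\leq\rk(G/G^{0})+1
\]
(Theorem \ref{thm:main} and Corollary \ref{cor:rank}). Thus $G$ has finite
topological rank if and only if $G/G^{0}$ does. We also sharpen the relative
theorem \cite[Theorem 5.11]{KS}: to pass from the automorphism group of an
$\omega$-categorical expansion to that of the structure, one new generator is
enough in place of two (Theorem \ref{thm:relative}).

All of this follows from Theorem \ref{thm:orbits}, which does not assume
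$\omega$-categoricity. For a classical countable theory, it gives a countable
model $M$ and $f,g\in\Aut(M)$ such that finite tuples with the same Lascar strong
type lie in the same $\langle f,g\rangle$-orbit. We start with two models $N,N'$
whose pointwise stabilizers generate the group of Lascar strong automorphisms
(Section \ref{sec:two-models}). The automorphism $f$ is the shift of an iterated
ultrapower of a model $P\supseteq N\cup N'$. We prescribe $g^{-1}$ on $P$, so
that it maps $N'$ onto $N$ and $P$ into an ultrapower of $N$. The heart of the
proof, in Section \ref{sec:orbits}, is that any finite extension of this partial
map can be extended further so as to join any two tuples with the same Lascar
strong type.

When $2\leq\rk(G/G^{0})<\infty$, we have not been able to decide whether the
extra generator is ever needed. This is discussed in Section
\ref{sec:questions}.

Let us finally compare with earlier work. Topological $2$-generation was proved
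for the random graph by Macpherson \cite{Mac}, for the Urysohn space by Solecki
\cite{Sol}, for the rationals by Darji and Mitchell \cite{DM}, and for the Cantor
space and the measure algebra by Kechris and Rosendal \cite{KR}. General
sufficient conditions were found by Kwiatkowska and Malicki \cite{KM} and by
Kaplan and Simon \cite[Corollary 3.14]{KS}. Those conditions yield a cyclically
dense conjugacy class, which need not exist in our setting (Remark
\ref{rem:circle}). For arbitrary $\omega$-categorical structures, dense free
subgroups of infinite rank go back to \cite{Mac}; see also \cite{MS}. Evans and
Tsankov \cite{ET} in the classical case, and Ibarluc\'ia \cite{Iba} in the metric
case, constructed free subgroups of rank two of $G^{0}$ whose generators form a
Kazhdan set. Their theorems do not assert density. The idea of building the model
around a shift automorphism is taken from \cite[Theorem 3.12]{KS}, and also
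underlies \cite{Iba}. The existence of $N$ and $N'$ is a theorem of Hanson
\cite{Han}. These two models play a role similar to that of the two algebraically
disjoint models in the proof of \cite[Theorem 5.11]{KS}.

\section{Preliminaries}

\subsection{Metric structures and $\omega$-categoricity}

We work in continuous logic, as presented in \cite{BBHU}. Languages are countable
and one-sorted, formulas are real-valued, and $d$ denotes the metric, extended to
finite tuples by taking the maximum. Classical structures are included by giving
them the $\{0,1\}$-valued metric. A reader who is only interested in that case
should read ``countable'' for ``separable'' and, for structures, ``infinite'' for
``non-compact''.

Throughout, $T$ is a complete theory and $\Mon$ is a monster model of $T$. A
\emph{model} is a small elementary substructure of $\Mon$. We write
$a\equiv_{A}b$ when $a$ and $b$ have the same type over $A$, and $\Aut(\Mon/A)$
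for the pointwise stabilizer of $A$. Since $d$ is a formula, a set of pairs which
preserves the values of all formulas is automatically an isometric bijection. We
call it an \emph{elementary map}. An $\aleph_{1}$-saturated model realizes every
type in countably many variables over a separable subset.

The theory $T$ is \emph{$\omega$-categorical} if it has only one separable model
up to isomorphism, and then we call that model $\omega$-categorical too. The
automorphism group of a separable model is Polish in the topology of pointwise
convergence. A topological group $G$ is \emph{Roelcke precompact} if for every
neighborhood $U$ of the identity there is a finite set $F$ with $G=UFU$.

\begin{fact}\label{fact:roelcke}
\cite[Section 2]{BT} A Polish group is Roelcke precompact if and only if it is
isomorphic to the automorphism group of an $\omega$-categorical metric structure.
\end{fact}

\begin{fact}\label{fact:RN}
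\cite[Section 12]{BBHU} Suppose that $T$ is $\omega$-categorical and $M$ is a
separable model.
\begin{enumerate}
\item Every type in $S_{n}(T)$ is realized in $M$, and the logic topology on
$S_{n}(T)$ is induced by the metric
$d(p,q)=\inf\{d(a,b)\mid a\models p,\ b\models q\}$.
\item If $a\equiv b$ are finite tuples from $M$, then $b$ is in the closure of
the $\Aut(M)$-orbit of $a$.
\end{enumerate}
\end{fact}

\subsection{Lascar strong types}

The group $\Autf(\Mon)$ of \emph{Lascar strong automorphisms} is the normal
subgroup of $\Aut(\Mon)$ generated by the pointwise stabilizers of separable
models. We write $a\equiv^{L}b$ if $a$ and $b$ are in the same
$\Autf(\Mon)$-orbit. We write $\Theta(a,b)$ if $a,b$ are the first two terms of
an infinite indiscernible sequence. The following facts are standard (see
\cite{Zie}), and their proofs are the same in continuous logic.

\begin{fact}\label{fact:lascar}
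For small sets and tuples:
\begin{enumerate}
\item If $I$ is an infinite $A$-indiscernible sequence, then for every $B$ there
is an $AB$-indiscernible sequence $I'\equiv_{A}I$.
\item The relation $\Theta$ is symmetric, and its transitive closure is
$\equiv^{L}$.
\end{enumerate}
\end{fact}

For $a,b\in\Mon^{n}$ let
\[
\rho(a,b)=\inf\{d(\tau a,b)\mid\tau\in\Autf(\Mon)\}.
\]
This is an $\Aut(\Mon)$-invariant pseudometric, and $\rho\leq d$. In a classical
theory, $\rho(a,b)$ is $0$ if $a\equiv^{L}b$ and is $1$ otherwise.

\subsection{The maximal compact quotient}

For a topological group $G$, let $G^{0}$ be the intersection of the kernels of
all continuous homomorphisms from $G$ to compact Hausdorff groups. It is a closed
normal subgroup. Ben Yaacov \cite{BY} showed that $G/G^{0}$ is compact when $G$
is Polish and Roelcke precompact. We need a description of this quotient in terms
of $\rho$, so we include a proof. In this subsection $T$ is $\omega$-categorical.

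\begin{lem}\label{lem:rho}
For every $n$, the space $(\Mon^{n},\rho)$ is totally bounded, and $M^{n}$ is
$\rho$-dense in it for every model $M$.
\end{lem}

\begin{proof}
By invariance, $\rho$ defines a function on $S_{2n}(T)$. This function is
$2$-Lipschitz, so it is continuous in the logic topology by Fact
\ref{fact:RN}(1). In other words, $\rho$ is a definable predicate. Suppose there
were an infinite sequence with pairwise $\rho$-distances at least $\eps>0$. By
Ramsey's theorem and compactness there would be an indiscernible one,
contradicting Fact \ref{fact:lascar}(2). This gives total boundedness. If
$a_{1},\ldots,a_{r}$ is an $\eps$-net in $(M^{n},\rho)$, then the statement
$\sup_{x}\min_{i}\rho(x,a_{i})\leq\eps$ holds in $M$, hence in $\Mon$.
\end{proof}

Let $Y_{n}$ be the compact metric space obtained by completing
$(\Mon^{n},\rho)$. Each $\tau\in\Aut(\Mon)$ induces an element $\bar{\tau}$ of
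the compact group $\prod_{n}\Iso(Y_{n})$. Let $K$ be the closure of the group of
all these elements. An isomorphism $\theta$ between two models extends to some
$\tau\in\Aut(\Mon)$, and by Lemma \ref{lem:rho}, $\bar{\tau}$ does not depend on
the extension. We denote it by $\bar{\theta}$. The assignment
$\theta\mapsto\bar{\theta}$ respects composition, and $\bar\theta$ does not
change when $\theta$ is restricted to a smaller model.

\begin{prop}\label{prop:quotient}
Let $M$ be a separable model and $G=\Aut(M)$.
\begin{enumerate}
\item If $u\in G$ fixes some $N\prec M$ pointwise, then $u\in G^{0}$.
\item An element $u\in G$ is in $G^{0}$ if and only if $\bar{u}=1$, that is,
$\rho(a,ua)=0$ for every finite tuple $a$ from $M$.
\item The map $u\mapsto\bar{u}$ induces an isomorphism of topological groups
$G/G^{0}\to K$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $a\in M^{n}$ and $\eps>0$. By Fact \ref{fact:RN} there are $a'\in N^{n}$
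and $v\in G$ with $d(va,a')<\eps$. Then $d(v^{-1}uva,a)<2\eps$. So the identity
is in the closure of the conjugacy class of $u$. Conjugacy classes in a compact
Hausdorff group are closed, so the image of $u$ in any such group is trivial.

For the other two parts we use the following observation.
\begin{itemize}
\item[$(*)$] Given $\tau\in\Aut(\Mon)$, $a,b\in M^{n}$ and $\eps>0$, there is
$v\in G$ with $d(va,b)<d(\tau a,b)+\eps$ and $\rho(va,b)<\rho(\tau a,b)+\eps$. If
$\tau\in\Autf(\Mon)$, we can take $v\in G^{0}$.
\end{itemize}
To see this, take a separable $M_{1}\succ M$ with $\tau M_{1}=M_{1}$. By
$\omega$-categoricity and Fact \ref{fact:RN}(2), there is an isomorphism
$\theta:M_{1}\to M$ which moves $a$ and $b$ by less than $\eps/2$. Then
$v=\theta\tau\theta^{-1}$ satisfies both inequalities. If
$\tau=\tau_{1}\cdots\tau_{r}$ where $\tau_{i}$ fixes a separable model $N_{i}$
pointwise, choose $M_{1}$ to contain every $N_{i}$ and to be invariant under
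every $\tau_{i}$. Then $v\in G^{0}$ by (1).

(2) The homomorphism $u\mapsto\bar{u}$ is continuous, because $\rho\leq d$ and
$M^{n}$ is dense in $Y_{n}$. So its kernel contains $G^{0}$. Conversely, if
$\bar{u}=1$, then $(*)$ with $b=ua$ shows that $u$ is in the closure of $G^{0}$,
hence in $G^{0}$.

(3) Consider a basic neighborhood $U=\{u\in G\mid d(ua,a)<\eps\}$ of the
identity. Choose $u_{1},\ldots,u_{r}\in G$ such that every point of $Ga$ is at
$\rho$-distance less than $\eps$ from some $u_{i}a$. Given $u\in G$, by $(*)$
there are $i$ and $v\in G^{0}$ with $d(vua,u_{i}a)<\eps$, that is,
$vu\in u_{i}U$. So finitely many translates of the image of $U$ cover $G/G^{0}$.
Thus the Polish group $G/G^{0}$ is precompact, hence compact.

By (2), it remains to see that the image of $G$ is dense in $K$. Let
$\tau\in\Aut(\Mon)$, $a\in M^{n}$ and $\eps>0$. Choose $b\in M^{n}$ with
$\rho(\tau a,b)<\eps$, and take $v$ as in $(*)$. Then $\rho(va,\tau a)<3\eps$.
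Since $\rho$ does not increase when passing to subtuples, this proves density.
\end{proof}

So $G/G^{0}$ is the maximal compact Hausdorff quotient of $G$, and we say that
$G$ \emph{has no compact quotients} if $G=G^{0}$. For classical $M$ we have
$G^{0}=\Aut(M/\acl^{\eq}(\emptyset))$ by \cite[Corollary 2.8]{KS}, so this means
that $\acl^{\eq}(\emptyset)=\dcl^{\eq}(\emptyset)$.

\section{Generating the Lascar strong automorphisms from two models}
\label{sec:two-models}

In this section and the next, $T$ need not be $\omega$-categorical. The following
proposition is due to Hanson. It is a special case of full existence for bounded
ultraimaginary independence, which is proved in \cite{Han}, in both classical and
continuous logic, using indiscernible trees. For completeness we give a direct
argument for the case we need.

\begin{prop}[Hanson]\label{prop:hanson}
For every separable model $N$ there is a model $N'\cong N$ such that
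$\Aut(\Mon/N)\cup\Aut(\Mon/N')$ generates $\Autf(\Mon)$.
\end{prop}

\begin{proof}
Let $p$ be the type of a countable tuple enumerating a dense subset of $N$. Every
$c\models p$ enumerates a dense subset of a model isomorphic to $N$. Let
$\Gamma_{c}\leq\Autf(\Mon)$ be the group generated by
$\Aut(\Mon/N)\cup\Aut(\Mon/c)$. Assume towards a contradiction that
$\Gamma_{c}\neq\Autf(\Mon)$ for all $c\models p$.

For every $c\models p$ there is then some $c'\notin\Gamma_{c}c$ with
$\Theta(c,c')$. Otherwise, since $\Theta$ is invariant, the orbit $\Gamma_{c}c$
would be closed under $\Theta$, so it would equal $\Autf(\Mon)c$ by Fact
\ref{fact:lascar}(2). As $\Gamma_{c}$ contains the stabilizer of $c$, this would
give $\Gamma_{c}=\Autf(\Mon)$. Fix such a $c'$ and let $r_{c}=\tp(c,c')$. The
orbit $\Gamma_{c}c$ is invariant under $\Aut(\Mon/c)$, so
\begin{equation}\label{eq:bad}
(c,c'')\models r_{c}\quad\Longrightarrow\quad c''\notin\Gamma_{c}c.
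\end{equation}

Say that $c$ is \emph{movable over} $B$ if $c$ is the first term of an infinite
$B$-indiscernible sequence whose first two terms realize $r_{c}$. Every
$c\models p$ is movable over $\emptyset$. By compactness, for fixed $c$ this is a
type-definable condition on an enumeration of $B$, and it holds if and only if it
holds for all finite subsets of $B$. Call a sequence of realizations of $p$
\emph{triangular} if each term is movable over the union of the later terms.

\begin{claim}
A new last term can be added to any small triangular sequence.
\end{claim}

\begin{proof}
By compactness we may assume that the sequence is finite, say
$c_{1},\ldots,c_{k}$. Let $I_{j}$ witness that $c_{j}$ is movable over
$c_{j+1}\ldots c_{k}$, and fix any $c_{*}\models p$. By downward induction on
$j$, choose a sequence $I_{j}'$, with first term $c_{j}'$, which is indiscernible
over $c_{j+1}'\ldots c_{k}'c_{*}$ and satisfies
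\[
I_{j}'c_{j+1}'\ldots c_{k}'\equiv I_{j}c_{j+1}\ldots c_{k}.
\]
This is possible by Fact \ref{fact:lascar}(1), because the previous step gives
$c_{j+1}'\ldots c_{k}'\equiv c_{j+1}\ldots c_{k}$. Let $\tau\in\Aut(\Mon)$ send
$c_{1}'\ldots c_{k}'$ to $c_{1}\ldots c_{k}$. The sequences $\tau I_{j}'$ show
that $c_{1},\ldots,c_{k},\tau c_{*}$ is triangular.
\end{proof}

Taking unions at limit stages, we get a triangular sequence $(c_{\beta})$ of
length $(2^{\aleph_{0}})^{+}$. There are at most $2^{\aleph_{0}}$ types of
countable tuples over $N$, so $c_{\beta}\equiv_{N}c_{\delta}$ for some
$\beta<\delta$. Then $\Aut(\Mon/c_{\delta})$ is conjugate to
$\Aut(\Mon/c_{\beta})$ by an element of $\Aut(\Mon/N)$, and so it is contained in
$\Gamma_{c_{\beta}}$. As $c_{\beta}$ is movable over $c_{\delta}$, there is
$c''\equiv_{c_{\delta}}c_{\beta}$ with $(c_{\beta},c'')\models r_{c_{\beta}}$.
Hence $c''\in\Gamma_{c_{\beta}}c_{\beta}$, contradicting \eqref{eq:bad}.
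\end{proof}

\section{Two automorphisms whose orbits contain the Lascar strong types}
\label{sec:orbits}

This section is devoted to the proof of the following theorem.

\begin{thm}\label{thm:orbits}
Suppose that the models of $T$ are not compact. Let $N,N'$ be separable models as
in Proposition \ref{prop:hanson}, let $\sigma:N\to N'$ be any isomorphism, and
let $P\supseteq N\cup N'$ be a separable model. Then there are a separable model
$M\succ P$ and $f,g\in\Aut(M)$ such that:
\begin{enumerate}
\item $f$ fixes $P$ pointwise, and $g$ extends $\sigma$.
\item For all $n$ and all $a,b\in M^{n}$,
$\inf\{d(wa,b)\mid w\in\langle f,g\rangle\}\leq\rho(a,b)$.
\item $f$ and $g$ freely generate a free group.
\end{enumerate}
Moreover, given an expansion $P'$ of $P$ to a countable language, we can arrange
that $M$ has an expansion $M'\succ P'$ with $f\in\Aut(M')$.
\end{thm}

In the classical case, (2) says that finite tuples from $M$ with the same Lascar
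strong type are in the same $\langle f,g\rangle$-orbit. We fix $N,N',\sigma$ and
$P$ for the rest of the section.

\subsection{The shift of an iterated ultrapower}

We use the standard iterated ultrapower construction, which goes back to Gaifman
\cite{Gai}. Fix a nonprincipal ultrafilter $\UU$ on $\omega$, and let
$\Omega=\omega^{\Zz}$. A function $u$ on $\Omega$ is \emph{supported in}
$S\subseteq\Zz$ if there is a finite $s\subseteq S$ such that $u(\xi)$ depends
only on $\xi\restriction s$. If $u$ is bounded, real-valued and supported in
$s=\{m_{1}<\cdots<m_{r}\}$, put
\[
\Lim u=\lim_{\xi_{m_{r}}\to\UU}\cdots\lim_{\xi_{m_{1}}\to\UU}u(\xi).
\]
Note that the limit in the \emph{smallest} coordinate is taken first. The value
does not depend on the choice of $s$, and it does not change if the coordinates
in $s$ are renamed in an order-preserving way. The \emph{distribution} of a
finitely supported function $u:\Omega\to J$ is the ultrafilter
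\[
\mu_{u}=\{Z\subseteq J\mid\Lim(1_{Z}\circ u)=1\}
\]
on the set $J$.

A \emph{name} is a finitely supported function $a:\Omega\to P^{n}$. It is
\emph{$Q$-valued}, for $Q\subseteq P$, if its values are in $Q^{n}$. For a
formula $\varphi$, set $\varphi(a)=\Lim(\varphi^{P}\circ a)$. For finite
$s\subseteq\Zz$, let $P_{s}$ be the structure formed by the names $\Omega\to P$
supported in $s$, after identifying names at distance $0$. Then
$P_{\emptyset}=P$. For $s\neq\emptyset$, $P_{s}$ is the ultrapower of $P$ by a
tensor power of $\UU$, which is a nonprincipal ultrafilter on the countable set
$\omega^{s}$. So $P_s$ is $\aleph_{1}$-saturated. By \L o\'s's theorem,
$P_{s}\prec P_{t}$ whenever $s\subseteq t$. Let
\[
W_{k}=P_{\{-k,\ldots,k\}},\qquad W=\bigcup_{k<\omega}W_{k}.
\]
Using an elementary embedding over $P$, we regard $W$ as a subset of $\Mon$. We
use the same letter for a name and for the tuple from $W$ which it represents.
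Supports and distributions always refer to names.

Define the \emph{shift} by $(fa)(\xi)=a\big((\xi_{m+1})_{m\in\Zz}\big)$. If $a$
is supported in $s$, then $fa$ is supported in $s+1$, and $\mu_{fa}=\mu_{a}$.
Thus $f$ induces an elementary permutation of $W$ which fixes $P$ pointwise.

\begin{lem}\label{lem:average}
Let $k\in\Zz$, let $z,z'$ be names supported in $(-\infty,k]$, and let $\varphi$
be a formula.
\begin{enumerate}
\item Let $(y_{j})_{j\in J}$ be names of $n$-tuples, all supported in one finite
subset of $(-\infty,k]$, and let $u:\Omega\to J$ be supported in $(k,\infty)$.
Then the name $y(\xi)=y_{u(\xi)}(\xi)$ satisfies
\[
\varphi(y,z)=\lim_{j\to\mu_{u}}\varphi(y_{j},z),
\]
and $\mu_{y}$ depends only on $(y_{j})_{j\in J}$ and $\mu_{u}$.
\item If $a$ is a name supported in $(k,\infty)$, then
$\varphi(a,z)=\lim_{p\to\mu_{a}}\varphi(p,z)$.
\item If $a$ is a $Q$-valued name supported in $(k,\infty)$ and
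$z\equiv_{Q}z'$, then $az\equiv az'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In computing $\varphi(y,z)$, the limits in the coordinates $\leq k$ are taken
first. While they are taken, $j=u(\xi)$ is constant, so they give
$\varphi(y_{j},z)$. The remaining limits amount to the limit along $\mu_{u}$. The
same computation gives
$\Lim(1_{Z}\circ y)=\lim_{j\to\mu_{u}}\Lim(1_{Z}\circ y_{j})$ for
$Z\subseteq P^{n}$.

For (2), apply (1) with $u=a$ and the constant names $y_{p}=p$. Part (3) follows
from (2), since $\mu_{a}$ concentrates on tuples from $Q$.
\end{proof}

\subsection{Joining orbits}

The $N$-valued names supported in $\{0\}$ form a copy of the ultrapower
$N^{\UU}$. This is an $\aleph_{1}$-saturated model with
$N\prec N^{\UU}\prec P_{\{0\}}$. Hence $\sigma^{-1}:N'\to N$ extends to an
elementary embedding $e:P\to N^{\UU}$. Put
\[
D=e(P),\qquad g_{0}=e^{-1}:D\to P.
\]
Then $N\subseteq D$ and $g_{0}$ extends $\sigma$. For each $p\in P$, fix an
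$N$-valued name for $e(p)$ supported in $\{0\}$. We use these names
coordinatewise for tuples.

A \emph{condition} is an elementary map $h:A\to B$ between subsets of $W$ which
is obtained by adding finitely many pairs to $g_{0}$. The set $A\cup B$ is then
separable and contained in some $W_{k}$. By saturation of the models $W_{k}$,
every condition can be extended so that its domain and range contain any given
finite subset of $W$.

\begin{defn}
Let $a,b\in W^{n}$. A condition $h$ \emph{joins} $a$ to $b$ if $b$ can be
obtained from $a$ by finitely many applications of $f^{\pm1}$ and $h^{\pm1}$,
each defined on the whole tuple to which it is applied. We write $a\sim b$ if
every condition extends to a condition which joins $a$ to $b$.
\end{defn}

Clearly $\sim$ is an equivalence relation and $a\sim fa$. To prove $a\sim b$, it
is enough to extend an arbitrary condition to one which joins $a$ to $a'$ and $b$
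to $b'$, where $a'\sim b'$. The tuples $a',b'$ may depend on the condition.

\begin{prop}\label{prop:join}
If $a,b\in W^{n}$ and $a\equiv^{L}b$, then $a\sim b$.
\end{prop}

\begin{proof}
We show that $\sim$ contains larger and larger relations. In each of the four
claims, $h:A\to B$ denotes an arbitrary condition, $k$ is such that
$A\cup B\subseteq W_{k}$, and $z$ ranges over finite tuples from $A$.

\begin{claim}\label{claim:N-valued}
If $a,a'$ are $N$-valued names with the same distribution, then $a\sim a'$.
\end{claim}

\begin{proof}
Let $\mu$ be the common distribution, and let $c=\sigma\circ a$. The distribution
of $c$ is the image of $\mu$ under $\sigma$. Take $m$ so large that $f^{m}a'$ and
$f^{m}c$ are supported in $(k,\infty)$. Since $h$ is elementary and extends
$\sigma$, Lemma \ref{lem:average}(2) gives
\[
\varphi(f^{m}a',z)=\lim_{p\to\mu}\varphi(p,z)
=\lim_{p\to\mu}\varphi(\sigma p,hz)=\varphi(f^{m}c,hz)
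\]
for every formula $\varphi$. So $h$ can be extended by $f^{m}a'\mapsto f^{m}c$.
This proves $a'\sim c$. The case $a'=a$ gives $a\sim c$.
\end{proof}

\begin{claim}\label{claim:distribution}
If $a,a'$ are any names with the same distribution, then $a\sim a'$.
\end{claim}

\begin{proof}
Let $\mu$ be the common distribution. After applying a power of $f$, we may
assume that $a$ and $a'$ are supported in $(0,\infty)$. For $m\geq0$, let $c_{m}$
be the name given by Lemma \ref{lem:average}(1) for the family $(e(p))_{p}$ and
the function $u=f^{m}a$:
\[
c_{m}(\xi)=e\big((f^{m}a)(\xi)\big)(\xi).
\]
These names are $N$-valued and all have the same distribution. So
$c_{m}\sim c_{0}$ for all $m$, by Claim \ref{claim:N-valued}. Now take $m\geq k$.
Since $h(e(p))=p$, Lemma \ref{lem:average} gives
\[
\varphi(c_{m},z)=\lim_{p\to\mu}\varphi(e(p),z)
=\lim_{p\to\mu}\varphi(p,hz)=\varphi(f^{m}a',hz).
\]
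So $h$ can be extended by $c_{m}\mapsto f^{m}a'$. This proves $a'\sim c_{0}$, and
in the same way $a\sim c_{0}$.
\end{proof}

So far we have shifted in the positive direction. The next step uses the negative
direction, in which only the type over $P$ is visible.

\begin{claim}\label{claim:P}
If $a\equiv_{P}b$, then $a\sim b$.
\end{claim}

\begin{proof}
Increasing $k$, we may assume that $a$ and $b$ are names supported in $[-k,k]$.
Put $r=2k+1$ and
\[
x_{j}=f^{-(j+1)r}a\quad(j<\omega),\qquad b'=f^{-2r}b.
\]
The $x_{j}$ are supported in disjoint intervals below $-k$, which move down as
$j$ grows. Renaming coordinates shows that $x_{i}x_{j}\equiv_{A}x_{0}x_{1}$ for
$i<j$. Next, $x_{1}\equiv_{P}b'$, and both are supported in $(-\infty,k-2r]$,
whereas $x_{0}$ and the elements of $A$ have names supported in $(k-2r,\infty)$.
So $x_{0}x_{1}\equiv_{A}x_{0}b'$ by Lemma \ref{lem:average}(3). Altogether,
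\begin{equation}\label{eq:pairs}
x_{i}x_{j}\equiv_{A}x_{0}b'\qquad\text{for all }i<j.
\end{equation}

By saturation of $W_{k}$, there are names $y_{j}$ supported in $[-k,k]$ such that
$h\cup\{x_{j}\mapsto y_{j}\mid j<\omega\}$ is elementary. Define
\[
y(\xi)=y_{\xi_{k+2}}(\xi),\qquad y'(\xi)=y_{\xi_{k+1}}(\xi).
\]
By Lemma \ref{lem:average}(1), $y$ and $y'$ have the same distribution, so
$y\sim y'$ by Claim \ref{claim:distribution}. The same lemma, applied to the
family of pairs $(y_i,y_j)$, gives together with \eqref{eq:pairs} that
\[
\varphi(y,y',hz)=\lim_{i\to\UU}\lim_{j\to\UU}\varphi(y_{i},y_{j},hz)
=\lim_{i\to\UU}\lim_{j\to\UU}\varphi(x_{i},x_{j},z)=\varphi(x_{0},b',z).
\]
Hence $h\cup\{x_{0}\mapsto y,\ b'\mapsto y'\}$ is a condition. It joins $a$ to
$y$ and $b$ to $y'$.
\end{proof}

\begin{claim}\label{claim:N}
If $a\equiv_{N}b$ or $a\equiv_{N'}b$, then $a\sim b$.
\end{claim}

\begin{proof}
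Suppose that $a\equiv_{N}b$. Take $m$ so large that $f^{-m}a$ and $f^{-m}b$ have
names supported in $(-\infty,-1]$. They still have the same type over $N$. The
elements of $D$ have $N$-valued names supported in $\{0\}$, so
$f^{-m}a\equiv_{D}f^{-m}b$ by Lemma \ref{lem:average}(3). Extend $h$ so that it
is defined on these two tuples. Since $h$ maps $D$ onto $P$, their images have
the same type over $P$, and Claim \ref{claim:P} applies.

If $a\equiv_{N'}b$, extend $h$ so that its range contains $a$ and $b$. Since $h$
maps $N$ onto $N'$, we have $h^{-1}a\equiv_{N}h^{-1}b$, and the first case
applies.
\end{proof}

Now suppose that $a\equiv^{L}b$. By the choice of $N$ and $N'$, there are tuples
$a=a_{0},a_{1},\ldots,a_{l}=b$ in $\Mon$ such that any two consecutive ones have
the same type over $N$ or over $N'$. Realizing the type of this sequence over
$Pab$ in some $W_{k}$, we may assume that it lies in $W$. Claim \ref{claim:N} now
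gives $a\sim b$.
\end{proof}

\subsection{Avoiding relations}

Say that $x\in W$ \emph{needs} $m\in\Zz$ if $x\notin P_{s}$ for every finite $s$
with $m\notin s$. In that case $f^{n}x$ needs $m+n$. A sequence is
\emph{separated} if for some $\eps>0$ its terms are at pairwise distance at least
$\eps$.

\begin{lem}\label{lem:needs}
Let $(y_{j})_{j<\omega}$ be a separated sequence of names supported in $[-k,k]$,
and let $m>k$. Then $y(\xi)=y_{\xi_{m}}(\xi)$ needs $m$.
\end{lem}

\begin{proof}
Let $\eps$ witness that the sequence is separated, and let $z$ be a name
supported in $\Zz\setminus\{m\}$. Once the coordinates above $m$ are fixed, $z$
becomes a name $z^{*}$ supported in $(-\infty,m-1]$. The limit of
$d(y(\xi),z(\xi))$ in the remaining coordinates is
$\lim_{j\to\UU}d(y_{j},z^{*})$. This is at least $\eps/2$, since
$d(y_{j},z^{*})<\eps/2$ for at most one $j$. Hence $d(y,z)\geq\eps/2$.
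\end{proof}

\begin{lem}\label{lem:free}
Let $w$ be a nontrivial reduced word in two letters. Every condition extends to a
condition $h$ such that, for some $x\in W$, the element $w(f,h)x$ is defined and
different from $x$.
\end{lem}

\begin{proof}
Write $w(f,h)=f^{n_{l}}h^{\delta_{l}}\cdots f^{n_{1}}h^{\delta_{1}}f^{n_{0}}$,
where $\delta_{t}=\pm1$, and $\delta_{t+1}=\delta_{t}$ whenever $1\leq t<l$ and
$n_{t}=0$. Since $P$ is not compact, it contains a separated sequence. So by
Lemma \ref{lem:needs}, for every $m>0$ there is $x\in P_{\{m\}}$ which needs $m$.
Then $x_{0}=f^{n_{0}}x$ needs $m+n_0$. If $l=0$, then $n_{0}\neq0$, so
$x_{0}\neq x$ and we are done. Otherwise, take $m$ so large that $x_{0}$ lies
outside some $W_{k}$ which contains the domain and range of the given condition.

For $t=1,\ldots,l$, we extend the condition so that
$x_{t}=f^{n_{t}}h^{\delta_{t}}x_{t-1}$ is defined and different from $x$. Our
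induction hypothesis is that $x_{t-1}$ lies outside some model containing the
current domain of $h^{\delta_{t}}$.

Suppose that $\delta_{t}=1$; the other case is symmetric. Let $h:A\to B$ be the
current condition, and take $k$ with $A\cup B\cup\{x,x_{t-1}\}\subseteq W_{k}$.
By the induction hypothesis, $x_{t-1}$ is not algebraic over $A$. So the image of
$\tp(x_{t-1}/A)$ under $h$ has a separated sequence of realizations
$(y_{j})_{j<\omega}$, which we can find in $W_{k}$. Choose names for them
supported in $[-k,k]$. Let $m'=k+|n_{t}|+1$ and $y(\xi)=y_{\xi_{m'}}(\xi)$. By
Lemma \ref{lem:average}(1), $y$ realizes the same type over $B$, so we may extend
$h$ by $x_{t-1}\mapsto y$.

By Lemma \ref{lem:needs}, $x_{t}=f^{n_{t}}y$ needs $m'+n_{t}>k$. So $x_{t}$ lies
outside $W_{k}$, which contains $x$ and the new domain of $h$. If $t<l$ and
$\delta_{t+1}=-1$, then $n_{t}\neq0$. In this case $x_{t}$ also lies outside
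$P_{\{-k,\ldots,k\}\cup\{m'\}}$, which contains the new range of $h$. So the
induction continues.
\end{proof}

\subsection{Building the model}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
If no expansion is given, let $P'=P$. Each $P_{s}$ is naturally the reduct of an
ultrapower of $P'$, and $f$ preserves this extra structure. Conditions are still
only required to be elementary in the language of $T$.

We build an increasing sequence of conditions $h_{i}$ and an increasing sequence
of countable sets $X_{i}\subseteq W$, for $i<\omega$, where $X_{0}$ is a dense
subset of $P$. Writing $h=\bigcup_{i}h_{i}$ and $X=\bigcup_{i}X_{i}$, we require
the following.
\begin{enumerate}
\item[(a)] Every $x\in X$ is in the domain and range of $h$, and
$f^{\pm1}x,h^{\pm1}x\in X$.
\item[(b)] For every $\varphi$ in a fixed countable dense set of formulas of the
language of $P'$, and every tuple $a$ from $X$, we have
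$\inf_{x\in X}\varphi(x,a)=\inf_{x\in W}\varphi(x,a)$.
\item[(c)] If $a,b\in X^{n}$ and $\rho(a,b)<q\in\Qq$, then some $h_{i}$ joins $a$
to a tuple $b'$ with $d(b',b)<q$.
\item[(d)] For every nontrivial reduced word $w$ there are $i<\omega$ and
$x\in X$ such that $w(f,h_{i})x$ is defined and different from $x$.
\end{enumerate}
Each instance of these requirements can be met, once and for all, by extending
the current condition and adding countably many points to the current set. This
is clear for (a) and (b), and for (d) it is Lemma \ref{lem:free}. For (c), there
is $b'\in\Mon^{n}$ with $b'\equiv^{L}a$ and $d(b',b)<q$. Both properties depend
only on $\tp(b'/ab)$, so by saturation we can take $b'\in W^{n}$ and apply
Proposition \ref{prop:join}. Each $X_{i}$ gives rise to countably many instances,
so we can deal with all of them in $\omega$ steps.

Let $M$ be the closure of $X$ in $\Mon$. By (b) and the Tarski--Vaught test, $M$
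is a separable model and carries an expansion $M'\succ P'$. By (a), $f$ and $h$
restrict to permutations of $X$. These extend by continuity to $f\in\Aut(M')$ and
$g\in\Aut(M)$. Since $P$ lies in the closure of $X$ and all our maps are
isometric, $f$ fixes $P$ pointwise and $g$ agrees with $h$, hence with $\sigma$,
on $N$. This is (1). By (a) and (c), the inequality in (2) holds for
$a,b\in X^{n}$. Both of its sides are $1$-Lipschitz in each of $a$ and $b$, so it
holds on $M^{n}$. Finally, (3) follows from (a) and (d).
\end{proof}

\section{Having topological rank two}

\subsection{Roelcke precompact groups}

\begin{thm}\label{thm:main}
Let $G$ be a non-compact Roelcke precompact Polish group, and let $g_{*}\in G$.
Then there are $f\in G^{0}$ and $g\in g_{*}G^{0}$ which freely generate a free
group whose closure contains $G^{0}$.
\end{thm}

\begin{proof}
By Fact \ref{fact:roelcke}, we may assume that $G=\Aut(N)$, where $N$ is a
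separable model of an $\omega$-categorical theory. As $G$ is not compact, neither
is $N$. We first note that for every separable model $N_{1}$ and every
$\kappa\in K$, there is an isomorphism $\theta:N\to N_{1}$ with
$\bar{\theta}=\kappa$. Indeed, by Proposition \ref{prop:quotient}(3), we can take
any isomorphism and precompose it with a suitable element of $G$.

Let $N'$ be given by Proposition \ref{prop:hanson}, and choose an isomorphism
$\sigma:N\to N'$ with $\bar{\sigma}=\bar{g}_{*}$. Let $P\supseteq N\cup N'$ be a
separable model, and let $M,f,g$ be given by Theorem \ref{thm:orbits}. By part
(1) of that theorem, $\bar{f}=1$ and $\bar{g}=\bar{g}_{*}$.

Let $u\in\Aut(M)^{0}$ and let $a$ be a finite tuple from $M$. Then
$\rho(a,ua)=0$ by Proposition \ref{prop:quotient}(2). So by Theorem
\ref{thm:orbits}(2), there are $w\in\langle f,g\rangle$ with $wa$ arbitrarily
close to $ua$. This means that $u$ is in the closure of $\langle f,g\rangle$.

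Finally, choose an isomorphism $\theta:N\to M$ with $\bar{\theta}=1$. By
Proposition \ref{prop:quotient}(2) and Theorem \ref{thm:orbits}(3), the elements
$\theta^{-1}f\theta$ and $\theta^{-1}g\theta$ of $G$ are as required.
\end{proof}

\begin{cor}\label{cor:two}
Let $G$ be a nontrivial Roelcke precompact Polish group with no compact
quotients. Then $G$ has a dense free subgroup of rank two, and $\rk(G)=2$. In
particular, this holds for $G=\Aut(M)$ whenever $M$ is an infinite classical
$\omega$-categorical structure with
$\acl^{\eq}(\emptyset)=\dcl^{\eq}(\emptyset)$.
\end{cor}

\begin{proof}
The group $G$ is not compact and $G=G^{0}$, so Theorem \ref{thm:main} gives the
dense subgroup. If $\rk(G)=1$, then $G$ is abelian, so $UFU=FU^{2}$ for all
$U,F\subseteq G$. Then $G$ is precompact and Polish, hence compact, a
contradiction.
\end{proof}

No assumption is made here on the Lascar group. So the answer to Pillay's
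question \cite[Section 7]{KS} is negative.

\begin{cor}\label{cor:rank}
For every Roelcke precompact Polish group $G$,
\[
\rk(G/G^{0})\leq\rk(G)\leq\rk(G/G^{0})+1.
\]
In particular, $G$ has finite topological rank if and only if $G/G^{0}$ does.
\end{cor}

\begin{proof}
The first inequality is clear. For the second, we may assume that $G$ is not
compact, since otherwise $G^{0}$ is trivial. Suppose that the images of
$g_{1},\ldots,g_{n}$ generate a dense subgroup of $G/G^{0}$, where $n\geq1$.
Apply Theorem \ref{thm:main} with $g_{*}=g_{1}$, and let $H$ be the closure of
$\langle f,g,g_{2},\ldots,g_{n}\rangle$. Then $H$ contains $G^{0}$ and all the
$g_{i}$. So $H/G^{0}$ is both closed and dense in $G/G^{0}$, and $H=G$.
\end{proof}

\begin{example}
A countable product of Roelcke precompact Polish groups is again such a group. If
no factor has a compact quotient, then neither does the product, because the
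factors generate a dense subgroup. So if $G$ is as in Corollary \ref{cor:two},
then even $G^{\omega}$ has rank two.
\end{example}

\begin{example}
By a theorem of Cameron \cite{Cam}, there are five closed groups of permutations
of $\Qq$ containing $\Aut(\Qq,<)$. Three of them have no compact quotients:
$\Aut(\Qq,<)$, the group $\Aut(\Qq,C)$ of the circular order, and the full
symmetric group. Each of the other two contains one of these with index two. So
in all five cases $G/G^{0}$ is cyclic, and $\rk(G)=2$. The bound obtained in
\cite[Corollaries 5.7 and 5.9]{KS} was three.
\end{example}

\begin{rem}\label{rem:circle}
The conclusion of Corollary \ref{cor:two} cannot be strengthened to the existence
of a cyclically dense, or even a dense, conjugacy class. In $\Aut(\Qq,C)$,
consider the set of elements with a fixed point and the set of elements with an
orbit of size two. Both are nonempty, open and invariant under conjugation. They
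are disjoint, because an automorphism which fixes a point preserves the linear
order obtained by cutting the circle there.
\end{rem}

\subsection{Passing from an expansion to a reduct}

Let $H\leq G$ be the automorphism groups of an $\omega$-categorical structure and
of a reduct of it. In the terminology of \cite{KS}, the pair $(G,H)$ has no
compact quotients if $G=G^{0}H$. For classical structures,
\cite[Theorem 5.11]{KS} says that $G$ is then topologically generated by $H$ and
two further elements, and \cite[Theorem 5.4]{KS} says that one element is enough
if there are only finitely many closed groups between $H$ and $G$. We can remove
this last assumption.

\begin{thm}\label{thm:relative}
Let $N$ be a non-compact $\omega$-categorical structure, let $G=\Aut(N)$, and let
$H\leq G$ be the automorphism group of an $\omega$-categorical expansion of $N$.
Then there are $f\in H\cap G^{0}$ and $g\in G^{0}$ which generate a dense
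subgroup of $G^{0}$. In particular, if $G=G^{0}H$, then $H\cup\{g\}$ generates a
dense subgroup of $G$.
\end{thm}

\begin{proof}
Let $N^{+}$ be the expansion. Follow the proof of Theorem \ref{thm:main} with
$g_{*}=1$. Since $P\cong N$, the model $P$ has an expansion $P'\cong N^{+}$. By
the last part of Theorem \ref{thm:orbits}, we may assume that $f$ is an
automorphism of an expansion $M'\succ P'$ of $M$. Both $f$ and $g$ lie in
$\Aut(M)^{0}$, and they generate a dense subgroup of it. As $N^{+}$ is
$\omega$-categorical, there is an isomorphism $M'\to N^{+}$. Transporting $f$ and
$g$ along it gives the result.
\end{proof}

\subsection{Countable saturated models}

Recall that a classical theory is \emph{small} if $S_{n}(T)$ is countable for all
$n$, or equivalently if it has a countable saturated model.

\begin{cor}
Let $T$ be a small classical theory with infinite models, in which $a\equiv b$
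implies $a\equiv^{L}b$ for finite tuples. Then the automorphism group of the
countable saturated model of $T$ has a dense free subgroup of rank two.
\end{cor}

\begin{proof}
In the proof of Theorem \ref{thm:orbits}, add the requirement that every type
over a finite subset of $X$ is realized in $X$. Since $T$ is small, this adds
only countably many instances at each step. The resulting model $M$ is saturated,
and $\langle f,g\rangle$ is dense in $\Aut(M)$ by part (2) of the theorem.
\end{proof}

For instance, let $F$ be the countable algebraically closed field of
characteristic zero and infinite transcendence degree. The corollary applies to
$\Aut(F/\overline{\Qq})$, because $\overline{\Qq}$ is an elementary substructure
of $F$.

\section{Further questions}\label{sec:questions}

Our results determine $\rk(G)$ when $\rk(G/G^{0})$ is $1$ or $\infty$. In the
remaining cases they leave two possible values.

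\begin{question}
Is $\rk(G)=\max\{2,\rk(G/G^{0})\}$ for every non-compact Roelcke precompact
Polish group $G$?
\end{question}

We do not know the answer even when $G/G^{0}$ is finite. The reason is that our
automorphism $f$ fixes a model pointwise. This is used in Claim
\ref{claim:N-valued}, where $f$ has to preserve distributions, but it also forces
$f$ into $G^{0}$. A positive answer would follow if, in Theorem \ref{thm:main},
one could prescribe the cosets of both $f$ and $g$.

Kaplan and Simon conjectured that every $\omega$-categorical structure has an
$\omega$-categorical expansion with a CIR and, more weakly, one with trivial
Lascar group \cite[Conjectures 7.1 and 7.2]{KS}. We have proved the consequence
which motivated the first conjecture, but our argument does not decide either of
them.

\end{document}
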